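\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\vol}{{\rm vol}}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Prod}{\mathcal P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Dimension-free stability for zonoids]
{The Mahler inequality for zonoids: stability with no dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the volume product of a zonoid $Z\subset\rn$ is $R$ times that of the cube. We find a cross-polytope $Q$ of the same volume as the polar body $Z^*$ on which the mean value of the norm of $Z^*$ is at most $\frac{n}{n+1}R^{1/n}$. This sharp estimate contains Reisner's theorem together with its equality case. It implies that $Z^*$ and $Q$ share at least the fraction $\max\{1-\sqrt{\log R},\,1/(2R^2)\}$ of their volume, whatever $n$ is. We also characterize the zonoids with volume product $(4+o(1))^n/n!$.
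\end{abstract}

\maketitle

\section{Introduction}

For an origin-symmetric convex body $K\subset\rn$, put
$$
K^*=\{y\in\rn:\ x\cdot y\le 1\ \ \forall x\in K\},\qquad
\Prod(K)=\vol_n(K)\vol_n(K^*).
$$
The inequality
\begin{equation}\label{e:mahler}
\Prod(K)\ge \Prod(B_\infty^n)=\frac{4^n}{n!}
\end{equation}
was conjectured by Mahler \cite{Ma} in 1939. Saint-Raymond \cite{SR} established it for unconditional bodies, and Iriyeh and Shibata \cite{IS} for $n=3$. Reisner \cite{R} proved it for zonoids, that is, for limits of finite sums of segments, and showed that parallelepipeds are the only extremal zonoids; a short proof is given in \cite{GMR}. A proof for all $K$, with equality exactly for the linear images of Hanner polytopes, has recently been released by OpenAI \cite{OA}.

What does $K$ look like if \eqref{e:mahler} is nearly an equality? Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ} showed that near the cube the volume product grows at least linearly with the Banach--Mazur distance. Kim \cite{Ki} extended this to all Hanner polytopes. Global stability estimates are due to B\"or\"oczky and Hug \cite{BH} for zonoids and to Kim and Zvavitch \cite{KZ} for unconditional bodies. The paper \cite{BH} is the closest one to ours.

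All these estimates depend on the dimension, and they say something only when the ratio
$$
R(K)=\Prod(K)/\Prod(B_\infty^n)
$$
is very close to $1$. This ratio, however, can be exponentially large in $n$, and since the work of Bourgain and Milman \cite{BM} it is $R(K)^{1/n}$ that one usually looks at in high dimensions. Below we prove stability for zonoids in the whole range of $R$, with absolute constants. Recall that the polars of zonoids are precisely the unit balls of the finite-dimensional subspaces of $L_1$.

\medskip

\noindent{\bf Theorem.} {\it Let $Z\subset\rn$ be a zonoid and let $R=R(Z)$.

{\rm (i)} There exists a cross-polytope $Q$ such that $\vol_n(Q)=\vol_n(Z^*)$ and
\begin{equation}\label{e:mean}
\frac1{\vol_n(Q)}\int_Q\|y\|_{Z^*}\,dy\le\frac n{n+1}\,R^{1/n}.
\end{equation}

{\rm (ii)} The same cross-polytope satisfies
$$
\frac{\vol_n(Z^*\cap Q)}{\vol_n(Z^*)}\ge\max\Big\{1-\sqrt{\log R},\ \frac1{2R^2}\Big\}.
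$$

{\rm (iii)} Let $R\le e^{\varepsilon n}$ with $\varepsilon>0$, and put $\delta=C\varepsilon^{1/9}$, where $C$ is an absolute constant. Then some orthogonal projection of $Z$, onto a subspace of codimension at most $\delta n$, contains a parallelepiped that occupies at least the fraction $e^{-\delta n}$ of its volume. Furthermore, there exists a parallelepiped $P\subset\rn$ with
$$
\vol_n(Z\cap P)\ge e^{-\delta n}\max\{\vol_n(Z),\vol_n(P)\}.
$$}

The left hand side of \eqref{e:mean} is at least $\frac n{n+1}$ for every convex body $Q$ of the same volume as $Z^*$, with equality only for $Q=Z^*$. So (i) contains Reisner's theorem and its equality case; neither is used in the proof. The first assertion of (iii) can be reversed (Remark \ref{r:converse}), and thus describes exactly the zonoids with $R^{1/n}=1+o(1)$. No such description is possible in terms of the Banach--Mazur distance to the cube (Remark \ref{r:bm}).

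We do not obtain an analogous result for all origin-symmetric bodies, where every Hanner polytope would have to be allowed. Our argument relies on the formula for the volume of a zonoid. We put $Z$ in the Lewis position, draw $n$ of its generators at random, and orthogonalize them. The cross-polytope $Q$ is spanned by the resulting basis. We lose something in \eqref{e:mean} when the generators are not parallel to the basis vectors, and it turns out that on average this loss is covered by the gain in the volume of $Z$.

\medskip

{\bf Notation}. All zonoids, parallelepipeds and cross-polytopes are centered at the origin, and the zonoid $Z$ has nonempty interior. A cross-polytope is an invertible linear image of $B_1^n$, where $B_p^n$ is the unit ball of $\ell_p^n$. We write $\|\cdot\|_K$ for the norm with the unit ball $K$, and $|\cdot|$ for the Euclidean norm and for the cardinality of a finite set. The orthogonal projection onto a subspace $E$ is $\pi_E$, and the volume of a point in dimension $0$ is $1$. The letters $C$ and $c$ stand for positive absolute constants, not necessarily the same in different formulas. None of them depends on $n$.

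\section{Auxiliary results}

We start with three known facts. The first is the theorem of Lewis \cite{Le} (see also \cite{Ba}). Every zonoid has an invertible linear image $Z$ for which
\begin{equation}\label{e:lewis}
\|y\|_{Z^*}=\int|\theta\cdot y|\,d\mu(\theta)
\quad\mbox{and}\quad
|y|^2=\int(\theta\cdot y)^2\,d\mu(\theta),\qquad y\in\rn,
\end{equation}
with some positive measure $\mu$ on $S^{n-1}$. Necessarily $\mu(S^{n-1})=n$. If $Z$ is a finite sum of segments, $\mu$ has finite support.

The second is the volume formula (see Section 5.3 in \cite{Sc}):
\begin{equation}\label{e:vol}
\vol_n(Z)=\frac{2^n}{n!}\int\cdots\int|\det(\theta_1,\dots,\theta_n)|\,d\mu(\theta_1)\cdots d\mu(\theta_n).
\end{equation}
It needs only the first identity in \eqref{e:lewis}. For a finite sum of segments, it says that the volume is the sum of the volumes of the parallelepipeds generated by all $n$-tuples of these segments.

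The third, needed only for the last assertion of the Theorem, is a standard form of Milman's theorem on $M$-ellipsoids \cite{Mi} (see Chapter 7 in \cite{Pi}). If $A,B\subset\mathbb R^l$ are origin-symmetric convex bodies of equal volume, then
\begin{equation}\label{e:milman}
\vol_l(A\cap TB)\ge c^l\,\vol_l(A)\quad\mbox{for some }T\in SL(l).
\end{equation}

Now let $L_1,\dots,L_n$ be independent random variables with the density $\frac12e^{-|t|}$. The next lemma is a Khinchin-type inequality. The exact value $\frac12$ of the coefficient in it is essential for us. The use of the Fourier transform in such inequalities goes back to Haagerup \cite{Ha}.

\begin{lemma}\label{l:laplace}
Let $t\in S^{n-1}$, $x_k=t_k^2$, and $m=\max_kx_k$. Then
$$
\E\Big|\sum_{k=1}^nt_kL_k\Big|\le1+\frac12\sum_{j<k}x_jx_k-\frac{(1-m)^2}{120}.
$$
\end{lemma}

\begin{proof}
We have $|\xi|=\frac2\pi\int_0^\infty(1-\cos s\xi)s^{-2}ds$ and $\E e^{isL_k}=(1+s^2)^{-1}$. Hence the left hand side equals
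$$
\Phi(x)=\frac2\pi\int_0^\infty\Big(1-\frac1{D_x(s)}\Big)\frac{ds}{s^2},
\quad\mbox{where } D_x(s)=\prod_k(1+x_ks^2).
$$
Let $a$ be the largest entry of the list $x$, let $b$ be another entry, and let $x'$ be the list in which these two entries are replaced by the single entry $a+b$. Since $(1+as^2)(1+bs^2)=1+(a+b)s^2+abs^4$,
$$
\Phi(x)-\Phi(x')=\frac{2ab}\pi\int_0^\infty\frac{s^2\,ds}{D_x(s)\,(1+(a+b)s^2)}.
$$
The entries of $x$ do not exceed $a$, so $1+x_ks^2\ge(1+as^2)^{x_k/a}$ by Bernoulli's inequality. Their sum is $1$, so $D_x(s)\ge(1+as^2)^{1/a}$. It follows that $\Phi(x)-\Phi(x')\le ab\,g(1/a)$, where
$$
g(p)=\frac2\pi\int_0^\infty s^2\Big(1+\frac{s^2}p\Big)^{-p-1}ds
=\frac{\sqrt p\ \Gamma(p-\frac12)}{2\sqrt\pi\ \Gamma(p)},\qquad p\ge1.
$$
Put $\psi=\Gamma'/\Gamma$. The function $\psi'(p)=\sum_{j\ge0}(p+j)^{-2}$ decreases and is at least $\frac1p+\frac1{2p^2}$. Therefore
$$
(\log g)'(p)=\frac1{2p}-\psi(p)+\psi\Big(p-\frac12\Big)\le\frac1{2p}-\frac{\psi'(p)}2\le-\frac1{4p^2}.
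$$
As $g(1)=\frac12$, we get $g(1/a)\le\frac12e^{-(1-a)/4}\le\frac12-\frac{1-a}{10}$. For $u\in[a,a+b]$ we have $a\ge u/2$ and $1-a\ge1-u$. Thus
$$
\Phi(x)-\Phi(x')\le\frac{ab}2-\frac1{20}\int_a^{a+b}u(1-u)\,du.
$$

The entry $a+b$ is the largest one in $x'$. Repeat the operation until the list consists of the single entry $1$, for which $\Phi=1$. The products $ab$ add up to $\sum_{j<k}x_jx_k$, and the integrals add up to
$$
\int_m^1u(1-u)\,du=\frac{(1-m)^2(1+2m)}6\ge\frac{(1-m)^2}6. \qedhere
$$
\end{proof}

\section{Construction of the basis}

Let $Z$ and $\mu$ satisfy \eqref{e:lewis}. Ball \cite{Ba} proved that then $\vol_n(Z)\ge2^n$; see also \cite{LYZ}. We show that the excess of volume controls how far $\mu$ is from being supported on the coordinate axes of some orthonormal basis.

\begin{lemma}\label{l:basis}
There exists an orthonormal basis $q_1,\dots,q_n$ of $\rn$ such that
$$
\frac12\int\sum_{j<k}(\theta\cdot q_j)^2(\theta\cdot q_k)^2\,d\mu(\theta)\le\log\frac{\vol_n(Z)}{2^n}.
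$$
\end{lemma}

\begin{proof}
We choose random vectors $\theta_1,\dots,\theta_n$ one after another, by the procedure used in \cite{HKPV} to sample determinantal processes. Suppose that $\theta_1,\dots,\theta_{k-1}$ have been chosen and are linearly independent. Let $\Pi_k$ be the orthogonal projection onto $\{\theta_1,\dots,\theta_{k-1}\}^\perp$. Draw $\theta_k$ from the distribution
\begin{equation}\label{e:law}
\frac{|\Pi_k\theta|^2}{n-k+1}\,d\mu(\theta),
\end{equation}
which has total mass $1$ by \eqref{e:lewis}. Almost surely $\rho_k=|\Pi_k\theta_k|^2>0$. Put $q_k=\Pi_k\theta_k/\sqrt{\rho_k}$. The vectors $q_1,\dots,q_n$ are orthonormal, and
$$
\Delta:=|\det(\theta_1,\dots,\theta_n)|=\sqrt{\rho_1\cdots\rho_n}.
$$
So the joint distribution of $\theta_1,\dots,\theta_n$ has the density $\Delta^2/n!$ with respect to $\mu^n$. By \eqref{e:vol},
\begin{equation}\label{e:inv}
\E\,\Delta^{-1}=2^{-n}\vol_n(Z).
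\end{equation}

Denote by $\E_k$ the conditional expectation given $\theta_1,\dots,\theta_{k-1}$. For a fixed $\theta\in S^{n-1}$, formulas \eqref{e:law} and \eqref{e:lewis} give
$$
\E_k(\theta\cdot q_k)^2=\frac1{n-k+1}\int(\theta\cdot\Pi_k\theta')^2\,d\mu(\theta')=\frac{|\Pi_k\theta|^2}{n-k+1}.
$$
The sum $\sum_{j<k}(\theta\cdot q_j)^2=1-|\Pi_k\theta|^2$ is determined by $\theta_1,\dots,\theta_{k-1}$. Hence, for every $k$,
$$
\E_k\int\sum_{j=1}^{k-1}(\theta\cdot q_j)^2(\theta\cdot q_k)^2\,d\mu(\theta)
=\int\big(1-|\Pi_k\theta|^2\big)\frac{|\Pi_k\theta|^2}{n-k+1}\,d\mu(\theta).
$$
The distribution \eqref{e:law} has appeared again, and the right hand side is exactly $\E_k(1-\rho_k)$. Sum over $k$ and use $1-\rho\le\log(1/\rho)$ and Jensen's inequality:
$$
\E\ \frac12\int\sum_{j<k}(\theta\cdot q_j)^2(\theta\cdot q_k)^2\,d\mu(\theta)
=\frac12\sum_{k=1}^n\E(1-\rho_k)\le\E\log\Delta^{-1}\le\log\E\,\Delta^{-1}.
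$$
In view of \eqref{e:inv}, some realization of the basis has the required property.
\end{proof}

\section{Comparison of $Z^*$ with $B_1^n$}

Here we prove (i) and (ii). Both statements are invariant under invertible linear maps, so we assume \eqref{e:lewis}. After a rotation, the basis from Lemma \ref{l:basis} is the standard one. Put
$$
G=\frac{\vol_n(Z)}{2^n},\qquad
\tau=\Big(\frac{\vol_n(Z^*)}{\vol_n(B_1^n)}\Big)^{1/n},\qquad Q=\tau B_1^n.
$$
Then $\vol_n(Q)=\vol_n(Z^*)$ and $R=G\tau^n$. Put also
$$
S=\int\Big(1-\max_k\,(\theta\cdot q_k)^2\Big)^2d\mu(\theta).
$$
Let $L=(L_1,\dots,L_n)$. Integrating the inequality of Lemma \ref{l:laplace} with respect to $\mu$ and applying Lemma \ref{l:basis}, we obtain
$$
\E\|L\|_{Z^*}=\int\E|\theta\cdot L|\,d\mu(\theta)\le n+\log G-\frac S{120}.
$$
Since $1+u\le e^u$, the number $A=\frac1n\E\|\tau L\|_{Z^*}$ satisfies
\begin{equation}\label{e:A}
A\le\tau G^{1/n}e^{-S/(120n)}=R^{1/n}e^{-S/(120n)}.
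\end{equation}

Consider the two probability densities
$$
f(y)=\frac{e^{-\|y\|_Q}}{n!\,\vol_n(Q)}\quad\mbox{and}\quad
h(y)=\frac{e^{-\|y\|_{Z^*}}}{n!\,\vol_n(Z^*)}.
$$
The first one is the density of $\tau L$. Writing $e^{-\|y\|_Q}=\int_{\|y\|_Q}^\infty e^{-s}ds$, we see that
$$
A=\frac1n\int\|y\|_{Z^*}f(y)\,dy=\frac{n+1}n\cdot\frac1{\vol_n(Q)}\int_Q\|y\|_{Z^*}\,dy.
$$
Together with \eqref{e:A}, this proves (i).

The denominators of $f$ and $h$ coincide. Therefore
$$
d:=\int f\log\frac fh=n(A-1)
\quad\mbox{and}\quad
\int\min\{f,h\}=\frac{\vol_n(Z^*\cap Q)}{\vol_n(Z^*)}.
$$
The relative entropy $d$ is nonnegative, so $A\ge1$. Now \eqref{e:A} yields $R\ge1$ and, more precisely,
\begin{equation}\label{e:S}
S\le120\log R.
\end{equation}
This is a dimension-free stability estimate for the measure $\mu$, which we shall use in the next section.

By the Santal\'o inequality \cite{Sa}, $\Prod(Z)\le\Prod(B_2^n)\le(2\pi)^n/n!$, so $R^{1/n}\le\pi/2$. Since $e^u-1\le ue^u$, we get
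$$
d\le n(R^{1/n}-1)\le R^{1/n}\log R\le2\log R.
$$
The inequalities of Pinsker and of Bretagnolle and Huber (Lemmas 2.5 and 2.6 in \cite{Ts}) state that
$$
\int\min\{f,h\}\ge1-\sqrt{d/2}\quad\mbox{and}\quad\int\min\{f,h\}\ge\frac12e^{-d}.
$$
This proves (ii).

\section{Comparison of $Z$ with $B_\infty^n$ and the end of the proof}

It remains to prove (iii). We shall find an integer $l\le C\varepsilon^{1/9}n$, a subspace $E$ of codimension $l$, and an $(n-l)$-dimensional parallelepiped $P_0\subset Z$ such that
\begin{equation}\label{e:proj}
\vol_{n-l}(\pi_EZ)\le e^{C\varepsilon^{1/9}n}\,\vol_{n-l}(\pi_EP_0).
\end{equation}
This property is preserved by invertible linear maps, because it involves only the images of $Z$ and $P_0$ in the quotient space $\rn/E^\perp$.

If $\varepsilon\ge c$, take $E=\{0\}$. So let $\varepsilon$ be small. There is a finite sum of segments $Z'$ with $Z'\subset Z\subset e^\varepsilon Z'$. We have $R(Z')\le e^{2\varepsilon n}$, and \eqref{e:proj} for $Z'$ implies \eqref{e:proj} for $Z$. We may therefore assume that $Z$ satisfies \eqref{e:lewis} with a measure $\mu$ that has masses $c_i>0$ at finitely many points $\theta_i$.

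For every $i$, let $k(i)$ be an index maximizing $|\theta_i\cdot q_k|$, and change the sign of $\theta_i$, if needed, so that $\theta_i\cdot q_{k(i)}>0$. Then $|\theta_i-q_{k(i)}|^2\le2(1-(\theta_i\cdot q_{k(i)})^2)$. By H\"older's inequality and \eqref{e:S},
$$
\sum_ic_i|\theta_i-q_{k(i)}|\le n^{3/4}(4S)^{1/4}\le C\varepsilon^{1/4}n.
$$
Define
$$
v_k=\sum_{i:\,k(i)=k}c_i\theta_i,\qquad
m_k=\sum_{i:\,k(i)=k}c_i,\qquad
w_i=c_i\Big(\theta_i-\frac{v_{k(i)}}{m_{k(i)}}\Big),
$$
and let $Z_1=\sum_k[-v_k,v_k]$, $Z_2=\sum_i[-w_i,w_i]$. Then
$$
Z_1\subset Z\subset Z_1+Z_2,\qquad\sum_k|v_k|\le n,\qquad
\sum_i|w_i|\le2\sum_ic_i|\theta_i-q_{k(i)}|\le\kappa n,
$$
where $\kappa=C\varepsilon^{1/4}$. The parallelepiped $Z_1$ may be degenerate, and this is why we pass to a projection.

For a set $J$ of at most $n$ indices $i$, put
$$
a_J=\sum_{|I|=n-|J|}\big|\det\big((v_k)_{k\in I},(w_i)_{i\in J}\big)\big|,\qquad
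b_J=\sum_{J'\supset J}a_{J'}.
$$
By the volume formula and Lemma \ref{l:basis},
$$
\sum_Ja_J=2^{-n}\vol_n(Z_1+Z_2)\ge2^{-n}\vol_n(Z)\ge1.
$$
By Maclaurin's inequality, the elementary symmetric polynomial of degree $n-l$ in $|v_1|,\dots,|v_n|$ is at most $\binom nl$. So Hadamard's inequality gives
$$
\sum_{|J|=l}a_J\le\binom nl\frac{(\kappa n)^l}{l!}\le\frac{(\kappa n^2)^l}{(l!)^2}.
$$
Consequently, with $\beta=2\sqrt{3\kappa}\le C\varepsilon^{1/8}$,
$$
\sum_J2^{|J|}b_J=\sum_J3^{|J|}a_J\le\Big(\sum_{l\ge0}\frac{(\sqrt{3\kappa}\,n)^l}{l!}\Big)^2=e^{\beta n}\le e^{\beta n}\sum_Ja_J.
$$
Hence there is a set $J$ with $a_J>0$ and $2^{|J|}b_J\le e^{\beta n}a_J$. Since $b_J\ge a_J$, its cardinality $l$ is at most $2\beta n$.

The vectors $w_i$, $i\in J$, are linearly independent. Let $E$ be the orthogonal complement of their span. By the volume formula in $E$, the numbers $a_J$ and $b_J$ are equal, up to a common factor, to the volumes of $\pi_EZ_1$ and $\pi_E(Z_1+Z_2)$. Therefore
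$$
\vol_{n-l}(\pi_EZ)\le e^{\beta n}\,\vol_{n-l}(\pi_EZ_1).
$$
The volume on the right is the sum of the volumes of $\binom nl$ parallelepipeds, each of them the projection of a sum of $n-l$ of the segments $[-v_k,v_k]$. Let $P_0\subset Z_1$ be the sum with the largest projection. Since $\binom nl\le e^{C\beta\log(1/\beta)n}$, we arrive at \eqref{e:proj}. This is the first assertion of (iii).

For the second one, let $Z$ be the original zonoid and put $D=Z\cap E^\perp$. By Brunn's theorem, $D$ has the largest volume among the sections of $Z$ parallel to it, so
\begin{equation}\label{e:brunn}
\vol_n(Z)\le\vol_{n-l}(\pi_EZ)\,\vol_l(D).
\end{equation}
By \eqref{e:milman}, there is a parallelepiped $P_1\subset E^\perp$ of the same volume as $D$ with $\vol_l(D\cap P_1)\ge c^l\vol_l(D)$. Put $t=l/n$ and $P=(1-t)P_0+tP_1$. Then
$$
\vol_n(P)=(1-t)^{n-l}t^l\,\vol_{n-l}(\pi_EP_0)\vol_l(D)\ge(t/e)^l\,e^{-C\varepsilon^{1/9}n}\,\vol_n(Z)
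$$
by \eqref{e:proj} and \eqref{e:brunn}. Also, $Z\cap P$ contains the set $(1-t)P_0+t(D\cap P_1)$, whose volume is at least $c^l\vol_n(P)$. Since $t\le\min\{1,C\varepsilon^{1/8}\}$, both $c^l$ and $(t/e)^l$ are at least $e^{-C\varepsilon^{1/9}n}$. The Theorem is proved. \qed

\begin{remark}\label{r:converse}
{\rm Suppose that $E$ has codimension $l\le\delta n$, where $\delta\le\frac12$, and that $\pi_EZ$ contains a parallelepiped occupying at least the fraction $e^{-\delta n}$ of its volume. Then $R(\pi_EZ)\le e^{\delta n}$. Multiplying \eqref{e:brunn} by the same inequality for $Z^*$, with $E$ and $E^\perp$ interchanged, we get $\Prod(Z)\le\Prod(\pi_EZ)\Prod(Z\cap E^\perp)$. By the Santal\'o inequality in $E^\perp$,
$$
R(Z)\le e^{\delta n}\binom nl\Big(\frac\pi2\Big)^l\le e^{C\delta\log(1/\delta)n}.
$$
Thus zonoids $Z_n\subset\rn$ satisfy $\Prod(Z_n)=(4+o(1))^n/n!$ if and only if they have projections of codimension $o(n)$ that contain parallelepipeds of relative volume $e^{-o(n)}$.}
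\end{remark}

\begin{remark}\label{r:bm}
{\rm Let $Z=B_\infty^n+\eta\sqrt n\,B_2^n$ with a fixed small $\eta>0$. Since $Z^*\subset B_1^n$, Steiner's formula gives
$$
R(Z)\le\frac{\vol_n(Z)}{2^n}=\sum_{l=0}^n\binom nl\Big(\frac{\eta\sqrt n}2\Big)^l\vol_l(B_2^l)\le e^{C\eta^{2/3}n}.
$$
On the other hand, the Banach--Mazur distance from $Z$ to $B_2^n$ is at most $1+1/\eta$, so its distance to the cube is at least $\frac{\eta}{1+\eta}\sqrt n$. Hence the closeness in volume in the Theorem cannot be replaced by closeness in the Banach--Mazur distance.}
\end{remark}

\end{document}
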